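# Optimal Channel Coding Performance with Finitely Many Feedback Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback is known to improve the second-order coding rate of discrete memoryless channels (DMCs), but the known schemes assume that the encoder sees every channel output. We determine the optimal second-order performance when the receiver may use a feedback link, noisy or noiseless, only $k$ times. The result covers every DMC with positive dispersion, with no cost constraint, an almost-sure cost constraint, or mean and variance cost constraints. The main step is a new input distribution under which the receiver can measure the information density to within $o(\sqrt n)$ without decoding, at a loss of only $o(\sqrt n)$ nats. We deduce that one use of any link of positive capacity helps whenever ideal feedback helps, and that finitely many uses come arbitrarily close to ideal feedback. Under mean and variance constraints, $k$ noiseless bits replace the factor $\log(1/\epsilon)$ in the backoff from capacity by the $2^k$-fold iterated logarithm of $1/\epsilon$.

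## I. Introduction

For a DMC used $n$ times with error probability $\epsilon$, the logarithm of the largest code size is $nC+r\sqrt n+o(\sqrt n)$. Here $C$ is the capacity and $r$ is the second-order coding rate (SOCR) [4]–[6]. Feedback leaves $C$ unchanged, but it can increase $r$.

Whether it does depends on how the input is constrained. The almost-sure (a.s.) cost constraint is
$$\sum_{i=1}^n c(X_i)\le n\Gamma\quad\text{a.s.},\tag{1}$$
and the mean and variance constraints of Mahmood and Wagner [2] are
$$\mathbb E\sum_{i=1}^n c(X_i)\le n\Gamma,\qquad \operatorname{Var}\sum_{i=1}^n c(X_i)\le nV.\tag{2}$$
Without a cost constraint, feedback helps exactly when the optimal input distributions have different dispersions [3]. The encoder then switches between "timid" and "bold" signaling according to how the transmission is going. Under (2), feedback helps even if the optimal input distribution is unique [2]. Under (1), it does not help simple-dispersion channels [1].

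These improvements were obtained with ideal feedback, which lets the encoder track the information density. Real feedback links carry a few unreliable bits. It is therefore natural to ask how much of the improvement survives.

The difficulty is that neither terminal knows the information density. The encoder lacks the outputs. The receiver lacks the inputs, and it cannot decode partway through the block. For unstructured inputs, estimating the number of bit flips to within $\sqrt n$ is the gap-Hamming problem, which needs $\Omega(n)$ bits of communication [11]. One could make the first part of the transmission decodable by lowering its rate. That costs order $\sqrt n$ nats, which is the order of the gain being sought.

Our first result (Theorem 1) removes this difficulty. We construct input distributions that are second-order optimal and whose information density is, up to $o(\sqrt n)$, a function of the output alone. Our second result (Theorem 2) uses them to find the optimal error probability for any fixed number of uses of any finite feedback channel.

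To describe the consequences, let

- $r_k(\epsilon)$ be the optimal SOCR with $k$ uses of a feedback link of positive capacity, and
- $r_{\rm fb}(\epsilon)$ be the optimal SOCR with ideal feedback.

We show that $r_k(\epsilon)\to r_{\rm fb}(\epsilon)$ for all but at most countably many $\epsilon$ (Theorem 3). We also show that $r_1(\epsilon)>r_0(\epsilon)$ whenever ideal feedback helps (Theorem 4). Under (2) with $V>0$ and noiseless bits,
$$r_k(\epsilon)\sim-\sqrt{2V_{\min}\log_{(2^k)}(1/\epsilon)}\qquad(\epsilon\to0),$$
where $V_{\min}$ is the least dispersion and $\log_{(N)}$ is the $N$-fold iterated logarithm (Theorem 5). In particular, for each $k$ and all small $\epsilon$,
$$r_0(\epsilon)<r_1(\epsilon)<\dots<r_k(\epsilon)<r_{\rm fb}(\epsilon).$$

### A. Related Work

Table I lists the closest fixed-length results. We know of no earlier characterization of the SOCR with a bounded amount of feedback in a setting where feedback helps.

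| Paper | Cost constraint | Feedback | Second-order result |
|---|---|---|---|
| Hayashi [5] | none, a.s. | none | exact |
| Wagner, Shende and Altuğ [3] | none | ideal | criterion for improvement, bounds |
| Mahmood and Wagner [2] | mean and variance | none, ideal | exact without feedback, improvement with it |
| Mahmood and Wagner [1] | a.s., mean and variance | none, ideal | gain from cost variability, no feedback gain under (1) for simple dispersion |
| This paper | all three | $k$ uses of a DMC | exact for every $k$ |

*Table I. Second-order results for DMCs.*

Limited feedback has been studied mostly in other regimes. For variable-length codes with few decoding times, Yavas, Kostina and Effros [8] prove an achievability bound with nested logarithms, where each acknowledgment adds one logarithm. See also [9] for bursty feedback. In Theorem 5, each bit doubles the number of logarithms. Iterated-exponential error decay with positive-rate feedback appears in [10].

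Several ingredients of our proofs are known. Adapting the dispersion or the cost to the progress of the transmission is the idea of [3] and [2]. Our converse starts from the hypothesis-testing bound with a mixture of output distributions, as in [1], [3], [7]. The construction in Theorem 1 is a many-layered superposition code [12], and one layer of it exhibits the familiar dichotomy between decoding and resolvability [13]. The resulting recursion has the form studied by Derrida and Retaux [14], although we use no result about their model. The new idea is to iterate this dichotomy so that it shrinks the information density while preserving its fluctuation up to scale.

## II. Preliminaries

Let $W$ be a DMC from $\mathcal A$ to $\mathcal B$, both finite, with every output reachable. Logarithms are natural. We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $o_P(\cdot)$ for order in probability.

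Let $c:\mathcal A\to[0,\infty)$, $c(P)=\sum_aP(a)c(a)$ and $I(P)=I(P,W)$. The capacity-cost function is $C(\Gamma)=\max\{I(P):c(P)\le\Gamma\}$. We fix $\Gamma\in(\Gamma_0,\Gamma^*)$, where $\Gamma_0$ is the least letter cost and $\Gamma^*$ is the least cost at which the unconstrained capacity is attained. We abbreviate $C=C(\Gamma)$.

A parameter $V>0$ means that (2) is imposed, and $V=0$ means that (1) is imposed. Unconstrained channels are included by taking $c\equiv0$ and $\Gamma=V=0$.

Let $\Pi^*$ be the set of maximizers at cost $\Gamma$. They share an output distribution $Q^*>0$. Put
$$i(a,y)=\log\frac{W(y|a)}{Q^*(y)},$$
and let $d(a)$ and $\nu_a$ be its mean and variance under $W(\cdot|a)$. Let $\nu_{\max}=\max_a\nu_a$ and $v(P)=\sum_aP(a)\nu_a$. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $v$ on $\Pi^*$. **We assume throughout that $V_{\min}>0$.**

Let $\lambda_+\le\lambda_-$ be the right and left derivatives of $C(\cdot)$ at $\Gamma$. They are positive, except in the unconstrained case, where we set both to zero. Define
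$$\psi(u)=\min\{\lambda_+u,\lambda_-u\}.$$
If $C(\cdot)$ is differentiable at $\Gamma$, then $\psi(u)=C'(\Gamma)u$. Each member of $\Pi^*$ maximizes $I(P)-\lambda_\pm c(P)$, so the Kuhn–Tucker conditions give
$$d(a)\le C+\lambda_\pm(c(a)-\Gamma)\qquad(a\in\mathcal A).\tag{3}$$
For every $P$ we also have
$$C+\lambda_+(c(P)-\Gamma)-I(P)=\sum_aP(a)\big[C+\lambda_+(c(a)-\Gamma)-d(a)\big]+D(PW\|Q^*).\tag{4}$$

Define the *action set* $\mathcal P$ to be $\Pi^*$, unless $C(\cdot)$ is affine near $\Gamma$. In that case, let $\mathcal P$ be the set on which (4) vanishes. In both cases $\mathcal P$ is compact and convex, and its members satisfy $PW=Q^*$ and $I(P)=C+\lambda_+(c(P)-\Gamma)$. The set $c(\mathcal P)$ is either $\{\Gamma\}$ or an interval with $\Gamma$ in its interior.

**Lemma 1.** Let $\tau_j\ge0$ sum to one. Suppose $\sum_j\tau_jc(P_j)\le\Gamma$ and $\sum_j\tau_jI(P_j)\ge C$. Then $\sum_j\tau_jc(P_j)=\Gamma$, and $P_j\in\mathcal P$ whenever $\tau_j>0$.

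*Proof:* Average (4), which is nonnegative. This gives the cost equality and shows that (4) vanishes at each $P_j$ with $\tau_j>0$. If one of these has cost different from $\Gamma$, then there are such costs on both sides of $\Gamma$. The concave function $C(\cdot)$ then meets its supporting line on both sides, so it is affine near $\Gamma$. ∎

Let $T$ be a DMC from $\mathcal F$ to $\mathcal Z$, both finite. We call it the *feedback link*.

**Definition 1.** A code with $k$ uses of $T$ specifies times $0\le n_1\le\dots\le n_k\le n$. At time $n_j$, the receiver sends a symbol $F_j$ computed from $Y^{n_j}$, and the encoder receives $Z_j\sim T(\cdot|F_j)$. The input $X_i$ depends on the uniform message and on those $Z_j$ with $n_j<i$. The decoder observes $Y^n$. In a code with ideal feedback, $X_i$ may depend on $Y^{i-1}$. As in [1], [2], codes may be random, with the randomness shared by the terminals.

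Let $\epsilon_k(n,r)$ be the infimum of the average error probability over codes with $k$ uses of $T$ that meet the cost constraint and have at least $\exp(nC+r\sqrt n)$ messages. Let $M_k^*(n,\epsilon)$ be the largest number of messages possible with error probability at most $\epsilon$, and put
$$r_k(\epsilon)=\liminf_{n\to\infty}\frac{\log M_k^*(n,\epsilon)-nC}{\sqrt n}.$$
Define $\epsilon_{\rm fb}(n,r)$ and $r_{\rm fb}(\epsilon)$ in the same way for ideal feedback. Ideal feedback can simulate the link, so $\epsilon_{\rm fb}\le\epsilon_k$.

### A. A Gaussian problem

In the limiting problem, an observer watches a Gaussian walk and advises a controller through $T$. The controller chooses the variance of each step and a final correction.

**Definition 2.** A *$k$-policy* has durations $\tau_1,\dots,\tau_{k+1}\ge0$ summing to one, and a random seed $\Omega$. At stage $j=1,\dots,k+1$:

1. The controller chooses $P_j=P_j(\Omega,Z^{j-1})\in\mathcal P$.
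2. An increment $D_j$ is drawn. Given the past, its law is $N(0,\tau_jv(P_j))$.
3. If $j\le k$, the observer chooses $F_j$ as a randomized function of the past, including $D_j$. Then $Z_j\sim T(\cdot|F_j)$ is drawn.

Finally, the controller chooses $U=U(\Omega,Z^k)\in\mathbb R$. We require
$$\sum_j\tau_jc(P_j)=\Gamma\ \text{ for all values of }(\Omega,Z^k),\qquad \mathbb EU=0,\qquad\mathbb EU^2\le V.\tag{5}$$
With $S=\sum_jD_j$, define
$$\mathcal E_k(r)=\inf_{k\text{-policies}}\mathbb P\big(S+\psi(U)<r\big).\tag{6}$$

We call the first condition in (5) the *budget*. It holds automatically when $\mathcal P=\Pi^*$, and then the actions are simply variances in $[V_{\min},V_{\max}]$. When $V=0$, we take $U\equiv0$.

**Lemma 2.**

(a) For any policy and any $r$, there is a policy with the same probability in (6) whose seed takes at most four values.

(b) Given $\Omega$, one can write $S=B(A)$, where $B$ is a standard Brownian motion and $A\in[V_{\min},V_{\max}]$ is a stopping time. Also, $S+\psi(U)$ has a density bounded by $|\mathcal Z|^k/\sqrt{2\pi V_{\min}}$.

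(c) The function $\mathcal E_k$ is continuous and nondecreasing, and it takes each value in $(0,1)$ exactly once.

*Proof:* See the Appendix.

## III. Main Results

### A. Measuring the information density at the receiver

**Theorem 1.** For every $P\in\mathcal P$, there are random distributions $\mu_n$ on $\mathcal A^n$ and random variables $\hat G_n$ with the following properties. Let $X^n\sim\mu_n$, and let $Y^n$ be the channel output.

1. Every sequence in the support of $\mu_n$ contains each letter $a$ exactly $nP(a)+O(n^{1/3})$ times.
2. The variable $\hat G_n$ is computed from $\mu_n$, $Y^n$ and independent randomness. Its unconditional law is $N(0,1)$.
3. We have
$$\log\frac{W(Y^n|X^n)}{(\mu_nW)(Y^n)}=nI(P)+\sqrt{nv(P)}\,\hat G_n+o_P(\sqrt n).\tag{7}$$

*Proof:* See Section IV.

The right side of (7) has the same Gaussian limit as for a constant-composition input, so nothing is lost at second order. The estimate does not use the codebook. It therefore works for codewords drawn from $\mu_n$ at any rate, even far above capacity. For an unconstrained binary symmetric channel, the proof gives an output with entropy $n\log2-o(\sqrt n)$ from which the number of flips can be read to within $o(\sqrt n)$.

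The idea is as follows. Let $\ell$ be the log-likelihood ratio of a codebook's output distribution to the average output distribution. The receiver knows $\ell$ exactly, and $\ell$ is also the information that the codebook wastes. For a random codebook, $\ell$ is essentially the positive part of the information density minus the logarithm of the codebook size.

Now clip a Gaussian variable $K$ standard deviations below its mean, and put $p=\Phi(-K)$. Its scale shrinks by a fraction of about $p$, but its correlation with the original drops by only about $p/K^2$. Treating codebooks as the letters of a larger codebook lets us repeat this operation. After $K/p$ repetitions, $\ell$ is an exponentially small but almost exact copy of the original fluctuation.

### B. Optimal performance with finite feedback

**Theorem 2.** For every link $T$, every $k\ge0$ and every $r\in\mathbb R$,
$$\lim_{n\to\infty}\epsilon_k(n,r)=\mathcal E_k(r).$$
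Consequently, for every $\epsilon\in(0,1)$,
$$\log M_k^*(n,\epsilon)=nC+\sqrt n\,\mathcal E_k^{-1}(\epsilon)+o(\sqrt n).$$

*Proof:* See Section V.

For $k=0$, this gives the formulas of [5] and [2]. The uniqueness assumption of [2] is not needed.

**Example.** Take an unconstrained channel, one noiseless bit, and $r=0$. Write $s^2$ for the variance of $D_1$ and $x=\sqrt{\tau_2}/s$. The best second action is timid when $D_1>0$ and bold when $D_1<0$. Computing the Gaussian measure of two wedges gives the error probability
$$\frac12-\frac1{2\pi}\Big[\arctan\big(x\sqrt{V_{\max}}\big)-\arctan\big(x\sqrt{V_{\min}}\big)\Big].$$
This is least at $x=(V_{\min}V_{\max})^{-1/4}$. So the optimal error probability at capacity with one feedback bit tends to
$$\mathcal E_1(0)=\frac14+\frac1\pi\arctan\big((V_{\min}/V_{\max})^{1/4}\big),$$
compared with $1/2$ without feedback.

### C. How much feedback is needed

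The values $\mathcal E_k(r)$ do not increase with $k$. Let $\mathcal E_\infty(r)$ be their limit.

**Theorem 3.** Suppose $T$ has positive capacity. For every $r$ and every $\delta>0$,
$$\mathcal E_\infty(r-\delta)\le\liminf_{n}\epsilon_{\rm fb}(n,r)\le\limsup_{n}\epsilon_{\rm fb}(n,r)\le\mathcal E_\infty(r).$$
Hence $r_k(\epsilon)\to r_{\rm fb}(\epsilon)$ as $k\to\infty$, for all but at most countably many $\epsilon$.

*Proof:* See Section VI.

**Theorem 4.** Suppose $T$ has positive capacity. If $V>0$ or $V_{\min}<V_{\max}$, then $r_1(\epsilon)>r_0(\epsilon)$ for every $\epsilon\in(0,1)$. Otherwise, $r_{\rm fb}(\epsilon)=r_0(\epsilon)$.

*Proof:* See Section VII. The last assertion is known from [1] and [3].

**Theorem 5.** Let $V>0$, and let $T$ be a noiseless binary link. For every $k\ge0$, as $\epsilon\to0$,
$$r_k(\epsilon)=-(1+o(1))\sqrt{2V_{\min}\log_{(2^k)}(1/\epsilon)}.$$
In contrast, $r_{\rm fb}(\epsilon)$ stays bounded below.

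*Proof:* See Section VIII.

These results are asymptotic. The construction is very deep when high accuracy is required, and we make no claim about complexity or short blocklengths.

## IV. Proof of Theorem 1

Write $v=v(P)$. Fix $K\ge2$, let $G\sim N(0,1)$, and put
$$p=\Phi(-K),\qquad\kappa=\operatorname{Var}\big((G+K)^+\big),\qquad L=\lceil K/p\rceil+1.$$
Let $m=\lfloor n^{1/(3L)}\rfloor$, $b=\lfloor n/m^L\rfloor$ and $b_j=bm^j$. Then $m\to\infty$, $b\ge n^{2/3}-1$ and $0\le n-b_L\le n^{1/3}$. Let $P_b$ be a $b$-type with the same support as $P$ and with $\|P_b-P\|_1=O(1/b)$.

### A. The construction

We define random distributions $\pi_j$ on $\mathcal A^{b_j}$. Let $\pi_0$ be the point mass at a uniformly chosen sequence of type $P_b$. For $1\le j\le L$, let
$$\pi_j=\frac1{M_j}\sum_{s=1}^{M_j}\pi_{j-1}^{s,1}\otimes\dots\otimes\pi_{j-1}^{s,m},\tag{8}$$
where the factors are independent copies of $\pi_{j-1}$. The integers $M_j$ are chosen below. Put $Q_j=\mathbb E[\pi_jW]=Q_0^{\otimes m^j}$.

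In the *level-$j$ experiment*, we draw $\pi_j$, then $X\sim\pi_j$, and then the output $Y$. Define
$$\ell_j=\log\frac{(\pi_jW)(Y)}{Q_j(Y)},\qquad S_j=\sum_{t=1}^{b_j}\big(i(X_t,Y_t)-d(X_t)\big).$$
Unconditionally, $X$ consists of independent uniform sequences of type $P_b$. Given $X$, the sum $S_j$ has independent, bounded, centered terms and variance $b_jv(P_b)$.

The uniform distribution on the type class is at most $(b+1)^{|\mathcal A|}P_b^{\otimes b}$, and $P_b^{\otimes b}\le O(1)P^{\otimes b}$. Hence, at level zero, the variable $\rho=\log\big(Q_0(Y)/(Q^*)^{\otimes b}(Y)\big)$ is at most $O(\log n)$. Also $\mathbb Ee^{-\rho}\le1$. Therefore
$$\big\|\ell_0-bI(P)-S_0\big\|_4=O(\log n).\tag{9}$$

If $v=0$, the same estimate with $b=n$ proves the theorem. We take $\mu_n$ uniform on a type class and $\hat G_n$ independent of everything else. From now on $v>0$, and hence $I(P)>0$.

To sample from (8), we first choose a term $s$ uniformly. The $m$ factors of that term, with their inputs and outputs, form independent level-$(j-1)$ experiments. Denote their log-likelihood ratios by $\ell_{j-1}^1,\dots,\ell_{j-1}^m$.

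**Lemma 3.** We have
$$\ell_j=\Big(\sum_{l=1}^m\ell_{j-1}^l-\log M_j\Big)^++\Delta_j,\qquad\mathbb Ee^{|\Delta_j|}\le4.$$

*Proof:* Write $e^{\ell_j}=\alpha+\beta$. Here $\alpha=M_j^{-1}\exp\sum_l\ell_{j-1}^l$ comes from the chosen term, and $\beta$ comes from the others. The other terms are independent of $Y$, and each has mean output distribution $Q_j$. Thus $\mathbb E\beta\le1$. Since $e^{\ell_j}$ is a likelihood ratio, $\mathbb Ee^{-\ell_j}\le1$.

Now $e^{\Delta_j}=(\alpha+\beta)/\max\{1,\alpha\}$. It follows that $e^{\Delta_j}\le1+\beta$ and $e^{-\Delta_j}\le1+e^{-\ell_j}$. Add the expectations. ∎

### B. The moment recursion

Choose successively
$$M_j=\Big\lceil\exp\Big(m\,\mathbb E\ell_{j-1}-K\kappa^{(j-1)/2}\sqrt{b_jv}\Big)\Big\rceil,$$
and normalize by setting
$$\xi_j=\frac{\ell_j-\mathbb E\ell_j}{\sqrt{b_jv}},\qquad s_j=\frac{S_j}{\sqrt{b_jv}}.$$

We claim that, for $0\le j\le L$, the fourth moments of $\xi_j$ and $s_j$ are bounded, $\liminf_n\mathbb E\ell_j/\sqrt{b_j}>0$, and
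$$\mathbb Es_j^2\to1,\qquad\mathbb E\xi_j^2\to\kappa^j,\qquad\mathbb E\xi_js_j\to(1-p)^j.\tag{10}$$
For $j=0$, this follows from (9).

Assume the claim for $j-1$. Since $m\to\infty$, the exponent defining $M_j$ is eventually positive, so rounding changes it by at most $\log2$. Put $\bar\xi=m^{-1/2}\sum_l\xi_{j-1}^l$. Lemma 3 gives
$$\frac{\ell_j}{\sqrt{b_jv}}=\big(\bar\xi+K\kappa^{(j-1)/2}\big)^++o(1)\quad\text{in }L^4.\tag{11}$$

The pair $(\bar\xi,s_j)$ is a normalized sum of $m$ independent, identically distributed centered vectors with bounded fourth moments. Its own fourth moments are therefore bounded. By Lyapunov's central limit theorem, it converges in law to $(\kappa^{(j-1)/2}G,H)$. Here $G$ and $H$ are jointly Gaussian and standard, with
$$\kappa^{(j-1)/2}\,\mathbb EGH=(1-p)^{j-1}.$$
Moments of order at most two converge as well. Gaussian integration by parts gives $\mathbb E[H(G+K)^+]=(1-p)\,\mathbb EGH$. Together with (11), this proves the claim for $j$.

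Next we estimate $\kappa$. Write $(G+K)^+=G+K+h$, where $h=(-K-G)^+$. Then $\mathbb EGh=-p$. Since $\Phi(-K-t)\le pe^{-Kt}$ for $t\ge0$,
$$\mathbb Eh^2=\int_0^\infty2t\,\Phi(-K-t)\,dt\le\frac{2p}{K^2}.$$
Thus $\kappa\le1-2p+2p/K^2$. For $K\ge2$, this implies
$$\kappa\le e^{-p},\qquad\frac{\kappa}{(1-p)^2}\le1+\frac{3p}{K^2}.$$

Let $\tilde G=(1-p)^L\kappa^{-L}\xi_L$, which is a function of $\pi_L$ and $Y$. Note that $(L-1)p\ge K$ and $Lp\le2K$. From (10) and (11),
$$\lim_n\mathbb E(s_L-\tilde G)^2=1-\frac{(1-p)^{2L}}{\kappa^L}\le\frac6K,\tag{12}$$
$$\lim_n\frac{\mathbb E\ell_L^2}{nv}=\kappa^{L-1}\,\mathbb E\big[((G+K)^+)^2\big]\le(1+K^2)e^{-K}.\tag{13}$$

### C. Completion of the proof

Let $\mu_n$ be $\pi_L$ followed by $n-b_L$ copies of a fixed letter. Property 1 holds, with a constant independent of $K$.

The information density under $\mu_n$ is the sum of the $m^L$ level-zero log-likelihood ratios, minus $\ell_L$. By (9), it equals
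$$nI(P)+S_L-\ell_L+O(n^{1/3}\log n)\quad\text{in }L^2.$$
The bounds (12) and (13) tend to zero as $K\to\infty$. Letting $K$ grow sufficiently slowly with $n$, we obtain (7) with $\tilde G$ in place of $\hat G_n$.

By the central limit theorem for $s_L$, the distribution function $\Psi_n$ of $\tilde G$ converges uniformly to $\Phi$. Let $\zeta$ be an independent uniform variable on $(0,1)$, and set
$$\hat G_n=\Phi^{-1}\big((1-\zeta)\Psi_n(\tilde G-)+\zeta\Psi_n(\tilde G)\big).$$
This variable is exactly standard normal, and $\hat G_n-\tilde G\to0$ in probability. ∎

## V. Proof of Theorem 2

The expansion of $\log M_k^*$ follows from the limit of $\epsilon_k$ and Lemma 2(c). We prove that limit.

### A. Achievability

Fix a policy. By Lemma 2(a), we may assume that its seed takes finitely many values, so $U$ is bounded. The terminals share the seed. For small $\eta>0$, put $U'=(1-\eta)U-\eta$. In the unconstrained case, put $U'=0$.

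*Layout.* Segment $j$ has length $N_j=\lfloor\tau_j(n-n^{3/4})\rfloor$, for $1\le j\le k+1$. After segment $j\le k$, the link is used once. The encoder then reports $Z_j$ to the receiver in a header of length $\lceil n^{1/4}\rceil$. Since $W$ has positive capacity, all headers can be decoded with probability $1-o(1)$. The remaining $N_*\sim n^{3/4}$ symbols form a final segment, which we call the tail.

*Codebooks.* For each nonempty segment $j$ and each history $z^{j-1}$, independently draw the distribution of Theorem 1 with length $N_j$ and input distribution $P_j(\Omega,z^{j-1})$.

For the tail and each $z^k$, use the uniform distribution on an $N_*$-type $P_*$. Choose $P_*$ within $O(1/N_*)$ of an optimal distribution at cost
$$\Gamma+\sqrt n\,U'/N_*.$$
This cost tends to $\Gamma$, so the choice is possible for large $n$.

From each of these distributions, draw an independent codeword for every message. The encoder sends the codewords indexed by its message and its feedback history.

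*Feedback.* After segment $j$, the receiver computes the variable $\hat G$ of Theorem 1 for that segment. It sets $D_j=\sqrt{\tau_jv(P_j)}\,\hat G$, or $D_j=0$ if the segment is empty. It then chooses $F_j$ as the policy's observer would.

Consider the idealized system in which headers are always decoded correctly. It agrees with the real system with probability $1-o(1)$. Each segment uses a fresh distribution and fresh codewords, so each $\hat G$ is standard normal and independent of the past. Thus $(\Omega,D^{k+1},F^k,Z^k)$ has exactly the law prescribed by the policy.

*Cost.* By the budget and Property 1, the total cost is always
$$n\Gamma+\sqrt n\,U'+O(n^{1/3}).$$
If $V=0$, this satisfies (1) for large $n$. If $V>0$, the normalized excess cost has mean tending to $-\eta$ and variance tending to at most $(1-\eta)^2V$. So (2) holds for large $n$.

*Decoding.* Score each message by summing $\log\big(W(y|x)/(\mu W)(y)\big)$ over the segments and the tail. Here $\mu$ is the distribution used in that segment. With $\mathsf M=\lceil\exp(nC+r\sqrt n)\rceil$ messages, the decoder looks for a unique score of at least $\log\mathsf M+\log n$.

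The feedback does not depend on the codewords of the other messages. Given the distributions, outputs and feedback in the idealized system, the exponential of an incorrect message's score therefore has mean one. By Markov's inequality, some incorrect message passes with probability at most $1/n$.

For the true message, the tail contributes at least
$$\sum_t\log\frac{W(Y_t|X_t)}{(P_*W)(Y_t)}-|\mathcal A|\log(N_*+1).$$
This sum has variance $O(N_*)=o(n)$. Its mean is
$$N_*I(P_*)=N_*C\big(\Gamma+\sqrt n\,U'/N_*\big)+O(\log n)=N_*C+\sqrt n\,\psi(U')+o(\sqrt n),$$
where $C(\cdot)$ in the middle expression is the capacity-cost function. The budget also gives $\sum_jN_jI(P_j)=C\sum_jN_j+O(1)$. By (7), the true score is at least
$$nC+\sqrt n\,\big(S+\psi(U')\big)-o_P(\sqrt n).$$

Finally, $\psi(U')=\psi(U)+O(\eta)$, and $S+\psi(U)$ has a bounded density. Let $n\to\infty$, then let $\eta\to0$, and then optimize the policy. This gives $\limsup_n\epsilon_k(n,r)\le\mathcal E_k(r)$.

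### B. Converse

For a code meeting the cost constraint, define
$$\bar S_n=n^{-1/2}\sum_{t=1}^n\big(i(X_t,Y_t)-d(X_t)\big).$$
If $V>0$, let $U_n$ be the total cost minus its mean, divided by $\sqrt n$. If $V=0$, let $U_n=0$. In either case,
$$\sum_tc(X_t)\le n\Gamma+\sqrt n\,U_n,\qquad\mathbb EU_n=0,\qquad\mathbb EU_n^2\le V.\tag{14}$$

**Lemma 4.** Fix $r$ and $J$. There is a sequence $\delta_n\to0$ with the following property. Take any code with ideal feedback that meets the cost constraint and has $\mathsf M\ge\exp(nC+r\sqrt n)$ messages. Divide time into $J$ blocks of deterministic lengths $N_j$, with input types $\hat P_j$. Then the probability of correct decoding is at most $\mathbb P(\mathcal G_n)+\delta_n$, where $\mathcal G_n$ is the event that
$$\bar S_n+\psi(U_n)\ge r-\delta_n,\qquad\sum_j\frac{N_j}nI(\hat P_j)\ge C-\delta_n,\qquad\sum_j\frac{N_j}nc(\hat P_j)\le\Gamma+\delta_n.$$

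*Proof:* Condition on the randomness of the code and sum over the disjoint decoding sets. For any distribution $q$ on $\mathcal B^n$, this gives
$$\mathbb P\big(\text{correct},\ W(Y^n|X^n)\le\mathsf M\,q(Y^n)/n\big)\le1/n.$$
Take $q=\frac12(Q^*)^{\otimes n}+\frac12\bigotimes_jq_j$, where $q_j$ is the uniform mixture of $Q^{\otimes N_j}$ over all output $N_j$-types $Q$. Outside an event of probability $1/n$, correct decoding then implies both
$$\sum_ti(X_t,Y_t)\ge nC+r\sqrt n-O(\log n)\tag{15}$$
and
$$\sum_t\log W(Y_t|X_t)+\sum_jN_jH(\hat Q_j)\ge nC+r\sqrt n-O(\log n),\tag{16}$$
where $\hat Q_j$ is the output type in block $j$.

By (3) and (14), $\sum_td(X_t)\le nC+\sqrt n\,\psi(U_n)$. So (15) gives the first condition.

In block $j$, the count of a pair $(a,y)$ minus $N_j\hat P_j(a)W(y|a)$ is a martingale sum with variance at most $n$. By Chebyshev's inequality and uniform continuity, the left side of (16) is $\sum_jN_jI(\hat P_j)+o_P(n)$, uniformly over codes. This gives the second condition. The third follows from (14) and Chebyshev's inequality. ∎

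We also need a *repair rule*, which turns arbitrary proposed actions into actions that meet the budget. At a stage of zero duration, play a fixed member of $\Pi^*$. At other stages, accept the proposal if it lies in $\mathcal P$ and the budget can still be met by later actions in $\mathcal P$. At the first rejection, switch permanently to a constant action that meets the budget.

Such an action exists because $c(\mathcal P)$ is an interval. We choose it on a fixed line segment joining a cheapest and a costliest member of $\mathcal P$. The rule is causal, and it does not alter a feasible sequence at any stage of positive duration.

Now take a sequence of codes with $k$ uses of $T$. Use the feedback times to divide time into $k+1$ blocks. Pass to a subsequence on which the error probability converges and $N_j/n\to\tau_j$.

Given the message and the randomness of the code, the inputs in block $j$ are a function of $z^{j-1}$. Let $\Omega_n$ list the resulting types $\hat P_j(z^{j-1})$ and values $U_n(z^k)$ for all histories. Empty blocks are assigned any fixed type. We allow the values of $U_n$ to range over $[-\infty,\infty]$, so that $\Omega_n$ lies in a fixed compact space.

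Let $D_{n,j}$ be the contribution of block $j$ to $\bar S_n$. Along a further subsequence,
$$\big(\Omega_n,(D_{n,j})_j,F^k,Z^k\big)\Rightarrow(\Omega,D^{k+1},F^k,Z^k).$$
Let $P_j$ and $U$ be the entries of $\Omega$ selected by $Z^{j-1}$ and $Z^k$. By (14), $U$ is a.s. finite, $\mathbb EU=0$ and $\mathbb EU^2\le V$. Infinite entries of $\Omega$ may be reset to zero.

Given the message, the code and everything before block $j$, the variable $D_{n,j}$ is a sum of independent centered terms of size $O(n^{-1/2})$. Its conditional characteristic function is therefore
$$\exp\big(-\theta^2N_jv(\hat P_j)/(2n)\big)+o(1),$$
uniformly in the conditioning. Testing against bounded continuous functions of the past shows that $D_j$ is conditionally $N(0,\tau_jv(P_j))$. The same test shows that $Z_j$ has conditional law $T(\cdot|F_j)$.

By Lemma 4 and the portmanteau theorem, the limiting probability of correct decoding is at most the probability that
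$$\sum_jD_j+\psi(U)\ge r,\qquad\sum_j\tau_jI(P_j)\ge C,\qquad\sum_j\tau_jc(P_j)\le\Gamma.\tag{17}$$

Apply the repair rule to the $P_j$. From the first rejection onward, replace the increments by fresh Gaussian variables with the repaired variances. Keep $F^k$, $Z^k$ and $U$ unchanged. The result is a $k$-policy: its increments and link outputs have the required conditional laws, and Definition 2 places no restriction on the conditional laws of the $F_j$.

By Lemma 1, no rejection occurs on the event (17). That event therefore has probability at most $1-\mathcal E_k(r)$. Hence $\liminf_n\epsilon_k(n,r)\ge\mathcal E_k(r)$. ∎

## VI. Proof of Theorem 3

The upper bound follows from $\epsilon_{\rm fb}\le\epsilon_k$ and Theorem 2.

Call a policy *noiseless* if it uses a noiseless link with any finite alphabet, any finite number of times. For every noiseless policy and every $\delta>0$,
$$\mathcal E_\infty(r-\delta)\le\mathbb P(S+\psi(U)<r).\tag{18}$$
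To see this, first make the seed finite. Send each feedback symbol by a block code over $T$, using stages of zero duration. The probability of a feedback error can be made arbitrarily small, and the budget holds for every decoded sequence. Since $U$ takes finitely many values, an arbitrarily small recentering and rescaling restores its moment constraints. This proves (18).

We now convert a code with ideal feedback into a noiseless policy. Fix $J$, and divide time into $J$ blocks whose lengths differ by at most one. Let $t_j$ be the end of block $j$.

*Embedding.* We use Skorokhod's embedding theorem [15, Theorem 37.6]. It states that a bounded centered variable $\xi$ has the law of $B(\theta)$ for some Brownian stopping time $\theta$ with $\mathbb E\theta=\mathbb E\xi^2$ and $\mathbb E\theta^2\le4\mathbb E\xi^4$.

Apply it successively to the increments of $\bar S_n$. After each step, use independent randomness to draw $Y_t$ conditionally on $X_t$ and the increment. Place the message and all auxiliary randomness in the initial $\sigma$-field.

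This realizes the code together with a Brownian motion $B$ and stopping times $\theta_1\le\dots\le\theta_n$. The pair $(X^t,Y^t)$ is known at time $\theta_t$, and $B(\theta_n)=\bar S_n$. The increments $\theta_t-\theta_{t-1}$ have conditional mean $\nu_{X_t}/n$ and second moment $O(n^{-2})$. By Chebyshev's inequality,
$$\theta_{t_j}=\frac1J\sum_{l\le j}v(\hat P_l)+o_P(1),\qquad1\le j\le J.\tag{19}$$

*The policy.* Fix $P^\circ\in\Pi^*$ and an integer $J_0>\nu_{\max}/V_{\min}$. Use $J'=J_0+J+1$ stages, each of duration $1/J'$.

A stage with action $P$ advances $B$ for a time $v(P)/J$. Its increment is $\sqrt{J/J'}$ times the resulting Brownian increment, and so it has variance $v(P)/J'$, as required.

The first $J_0$ actions are $P^\circ$. Before stage $J_0+j$, where $1\le j\le J$, the observer checks whether the Brownian clock has reached $\theta_{t_j}$. If so, it proposes the point $\tilde P_j$ of $\mathcal P$ nearest to $\hat P_j$. If not, it reports failure, which counts as a rejection. The controller applies the repair rule and uses the last of the $J'$ stages to meet the budget.

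After all these increments, the observer completes the simulation of the code if necessary and sends $U=U_n$. All the feedback alphabets are finite. The stage boundaries are stopping times, so the strong Markov property and (14) show that this is a noiseless policy.

*Analysis.* On $\mathcal G_n$, Lemma 1 and compactness give, uniformly,
$$\tilde P_j=\hat P_j+o(1),\qquad\sum_j\big(c(\tilde P_j)-\Gamma\big)=o(1).$$
The set $c(\mathcal P)$ is either $\{\Gamma\}$ or a neighborhood of $\Gamma$. So the last stage can balance the budget for large $n$.

If there has been no earlier rejection, the clock before stage $J_0+j$ reads
$$\frac1J\Big(J_0v(P^\circ)+\sum_{l<j}v(\tilde P_l)\Big).$$
By (19) and the choice of $J_0$, this exceeds $\theta_{t_j}$, except on a part of $\mathcal G_n$ of probability $o(1)$. Outside that part, all proposals are accepted, and the final clock $A$ satisfies
$$\theta_n\le A\le\theta_n+c_1/J,$$
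where $c_1$ does not depend on $J$.

Now $S=\sqrt{J/J'}\,B(A)$ and $\mathbb EB(\theta_n)^2\le\nu_{\max}$. Doob's inequality, applied after time $\theta_n$, gives
$$\mathbb P\big(\mathcal G_n,\ |S-\bar S_n|>\delta/2\big)\le O\big(1/(J\delta^2)\big)+o(1).$$
Combining this with Lemma 4 and (18), we obtain
$$\mathcal E_\infty(r-2\delta)\le\liminf_n\epsilon_{\rm fb}(n,r)+O\big(1/(J\delta^2)\big).$$
Let $J\to\infty$. Since $\delta$ was arbitrary, the lower bound follows.

Finally, put $r_\infty=\sup_kr_k$. The bounds give $r_\infty(\epsilon)\le r_{\rm fb}(\epsilon)\le r_\infty(\epsilon')$ whenever $\epsilon'>\epsilon$. The monotone function $r_\infty$ has at most countably many discontinuities, which proves the last assertion. ∎

## VII. Proof of Theorem 4

Suppose first that $V=0$ and $V_{\min}=V_{\max}$. Lemma 2(b) gives $\mathcal E_k(r)=\Phi(r/\sqrt{V_{\min}})$ for every $k$, and Theorem 3 completes the proof.

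In the other cases, it suffices to show that $\mathcal E_1(r)<\mathcal E_0(r)$ for every $r$. A $0$-policy amounts to a law of $(v,U)$ on $[V_{\min},V_{\max}]\times\mathbb R$ with $\mathbb EU=0$ and $\mathbb EU^2\le V$. Its error probability is
$$\mathbb E\,\Phi\big((r-\psi(U))/\sqrt v\big).$$
These laws form a weakly compact set, so an optimal policy exists. We take one with a finite seed.

Since $T$ has positive capacity, there are inputs $f_0,f_1$ and a set $\mathcal Z_1\subset\mathcal Z$ such that
$$\beta_1:=T(\mathcal Z_1|f_1)>\beta_0:=T(\mathcal Z_1|f_0).$$

*Case 1: $V_{\min}<V_{\max}$.* Choose a seed value of positive probability, with parameters $(v_0,u)$, and put $r'=r-\psi(u)$. Choose $v_1\ne v_0$ in $[V_{\min},V_{\max}]$. Let the second stage have duration $\tau$, and define
$$h(s)=\Phi\Big(\frac{r'-s}{\sqrt{\tau v_1}}\Big)-\Phi\Big(\frac{r'-s}{\sqrt{\tau v_0}}\Big).$$
For this seed only, the observer sends $f_1$ if $h(D_1)<0$ and $f_0$ otherwise. The controller switches to variance $v_1$ if $Z_1\in\mathcal Z_1$. The conditional error probability changes by
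$$\beta_0\,\mathbb Eh(D_1)-(\beta_1-\beta_0)\,\mathbb E\big[(-h(D_1))^+\big].$$
The first expectation is
$$\Phi\big(r'/\sqrt{(1-\tau)v_0+\tau v_1}\big)-\Phi(r'/\sqrt{v_0})=O(\tau).$$
The substitution $s=r'+\sqrt\tau\,x$ shows that the second is at least a positive constant times $\sqrt\tau$. So the change is negative for small $\tau$.

*Case 2: $V_{\min}=V_{\max}=\sigma^2$ and $V>0$.* The optimal $U$ is not constant, by the following argument from [1]. Let $U=-\sqrt{V(1-p)/p}$ with probability $p$, and $U=\sqrt{Vp/(1-p)}$ otherwise. The error probability is at most $p+\Phi\big((r-\lambda_+\sqrt{Vp})/\sigma\big)$. For small $p$, this is less than $\Phi(r/\sigma)$.

Thus the optimal policy uses two values $u_0<u_1$ with positive probability. Put
$$E=\{r-\psi(u_1)\le S<r-\psi(u_0)\},\qquad\gamma=\mathbb P(E)\in(0,1).$$
Introduce a new seed value, with feedback sent after all of $S$ is observed. The observer sends $f_1$ on $E$ and $f_0$ otherwise. The controller chooses $u_1$ if $Z_1\in\mathcal Z_1$ and $u_0$ otherwise.

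This chooses $u_1$ with probability $\bar\beta=\gamma\beta_1+(1-\gamma)\beta_0<\beta_1$. Its error probability is smaller, by $\gamma(\beta_1-\bar\beta)$, than that of a blind choice with the same probabilities. Move a small amount of probability to the new seed value from $u_0$ and $u_1$, in the proportions $1-\bar\beta$ and $\bar\beta$. The law of $U$ is unchanged, and the error probability strictly decreases. ∎

## VIII. Proof of Theorem 5

Put $N=2^k$, $\sigma^2=V_{\min}$ and $L_j=\log_{(j)}(1/\epsilon)$. We use the fact that $-\log\bar\Phi(x)\sim x^2/2$ as $x\to\infty$.

*Achievability.* Use an action of variance $\sigma^2$ throughout, and send all $k$ bits at the end. Define $a_N,\dots,a_1$ by
$$\bar\Phi(a_N)=\epsilon,\qquad\bar\Phi(a_{j-1})=\frac1{a_j^2\log a_j}.$$
Then $a_j^2\sim2L_{N-j+1}$, and $a_1<\dots<a_N$ for small $\epsilon$.

Set $w=\sigma(a_j-a_1)$ if $a_{j-1}<-S/\sigma\le a_j$ for some $j\ge2$. Set $w=0$ otherwise. The variable $w$ takes $N$ values, so the observer can send it. Moreover,
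$$\mathbb Ew^2\le\sigma^2\sum_{j=2}^N\frac1{\log a_j}\to0.$$
Hence $U=(w-\mathbb Ew)/\lambda_+$ satisfies (5) for small $\epsilon$, and $\psi(U)\ge w-o(1)$. Outside the event $\{-S/\sigma>a_N\}$, which has probability $\epsilon$, we have $S+\psi(U)\ge-\sigma a_1-o(1)$. Thus
$$r_k(\epsilon)\ge-(1+o(1))\,\sigma\sqrt{2L_N}.$$

*Converse.* Let $\rho=-r_k(\epsilon)$, and take a policy with error probability at most $2\epsilon$ at $r=-\rho$. By Markov's inequality, some seed value has conditional error probability at most $6\epsilon$ and conditional second moment of $U$ at most $3V$. Condition on that value.

The variable $w=\lambda_+U^+\ge\psi(U)$ takes values $w_1<\dots<w_{N'}$ with $N'\le N$. It satisfies $\mathbb Ew^2\le c_2:=3\lambda_+^2V$, so $w_1\le\sqrt{c_2}$.

Let $c_3=\sqrt{2V_{\max}}$. In the representation of Lemma 2(b), the difference $B(A)-B(V_{\min})$ has conditional mean zero and conditional variance at most $V_{\max}$, given the past at time $V_{\min}$. Chebyshev's inequality therefore gives
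$$\mathbb P(S<-x)\ge\tfrac12\bar\Phi\big((x+c_3)/\sigma\big).$$
If $S<-\rho-w_j$, then either an error occurs or $w>w_j$. With $y_j=(\rho+w_j+c_3)/\sigma$, it follows that
$$\bar\Phi(y_{N'})\le12\epsilon,\qquad\bar\Phi(y_j)\le12\epsilon+\frac{2c_2}{w_{j+1}^2}\quad(j<N').\tag{20}$$

Suppose that $\rho\le(1-\eta)\sigma\sqrt{2L_N}$ for some $\eta>0$, along a sequence $\epsilon\to0$. We may assume that $N'$ is constant along it. The first bound in (20) gives $y_{N'}\ge(1-o(1))\sqrt{2L_1}$.

Assume that $y_{j+1}\ge(1-o(1))\sqrt{2L_l}$ for some $l<N$. Since $L_N=o(L_l)$, we get $w_{j+1}\ge(1-o(1))\sigma\sqrt{2L_l}$. The second bound in (20) then gives $\bar\Phi(y_j)=O(1/L_l)$, so that $y_j\ge(1-o(1))\sqrt{2L_{l+1}}$.

After $N'-1$ steps, we obtain $y_1\ge(1-o(1))\sqrt{2L_N}$. Since $w_1$ is bounded, this contradicts the assumed bound on $\rho$.

*Ideal feedback.* Again let $S\sim N(0,\sigma^2)$. Choose $a$ so large that $w=\lceil(-S-a)^+\rceil$ satisfies $\mathbb Ew^2\le\lambda_+^2V$. Reset $w$ to zero when it exceeds an integer $l$, and use $U=(w-\mathbb Ew)/\lambda_+$. This needs finitely many bits.

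We have $S+\psi(U)\ge-a-\lambda_-\sqrt V$, except with a probability that vanishes as $l\to\infty$. Therefore $r_{\rm fb}(\epsilon)\ge-a-\lambda_-\sqrt V$ for every $\epsilon>0$. ∎

## Appendix: Proof of Lemma 2

(a) The vector consisting of the error probability, $\mathbb EU$ and $\mathbb EU^2$ is the average of its conditional versions given $\Omega$. The mean of a random vector in $\mathbb R^3$ lies in the convex hull of its range. By Carathéodory's theorem, four seed values suffice.

(b) The budget and (4) imply that $\sum_j\tau_jP_j\in\Pi^*$. Hence $A=\sum_j\tau_jv(P_j)$ lies in $[V_{\min},V_{\max}]$.

Each variance is chosen before its increment is drawn. Interpolate the increments with independent Brownian bridges, reveal $(F_j,Z_j)$ at the end of stage $j$, and continue independently after time $A$. This gives the stated representation.

Now fix the seed and a sequence $z^k$. On the event $\{Z^k=z^k\}$, the law of $D^{k+1}$ is dominated by the product of the Gaussian laws prescribed by $z^k$. This is because the observer's kernels and $T$ contribute a factor of at most one. On that event $U$ is constant, and the variances sum to at least $V_{\min}$. Summing over $z^k$ gives the density bound.

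(c) Monotonicity is clear, and the density bound makes $\mathcal E_k$ Lipschitz. The second moment of $S+\psi(U)$ is bounded uniformly over policies. So $\mathcal E_k$ has limits $0$ and $1$ at $-\infty$ and $+\infty$.

It remains to prove that $\mathcal E_k(r)<\mathcal E_k(r+\delta)$ whenever $\delta>0$ and the right side is positive. Take a policy with error probability $e_0$ at $r+\delta$. Consider the first stage whose variance $s^2$ is at least $V_{\min}/(k+1)$, and write its increment as $sG$.

Let $\eta=\bar\Phi(x)$ for large $x$. We modify the observer so that it acts as though this increment were $sG'$. If $G>x$, then $G'$ is a fresh standard normal variable. Otherwise,
$$G'=\Phi^{-1}\big(\Phi(G)/(1-\eta)\big).$$
In both cases, $G'$ is conditionally standard normal. The pretended run therefore has the law of the original policy and is independent of the event $\{G>x\}$. In particular, (5) still holds.

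On $\{G>x\}$, the conditional error probability at $r$ tends to zero as $x\to\infty$, uniformly over policies, by Chebyshev's inequality.

On $\{G\le x\}$, an error at $r$ requires either a pretended error at $r+\delta$ or $G'-G>\delta'$, where $\delta'=\delta/\sqrt{V_{\max}}$. The latter means that $\Phi(G'-\delta')/\Phi(G')>1-\eta$. This ratio is increasing, so the event is $\{G'>g\}$ for a threshold $g$ that tends to infinity as $\eta\to0$. The threshold satisfies
$$\eta\ge\bar\Phi(g-\delta')-\bar\Phi(g).$$
Since $\bar\Phi(g-\delta')/\bar\Phi(g)\to\infty$, we have $\bar\Phi(g)=o(\eta)$.

The modified policy thus has error probability at most $(1-\eta)e_0+o(\eta)$ at $r$, uniformly over policies. Taking the infimum and then a small $\eta$ proves the strict inequality. ∎
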